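\documentclass[12pt]{amsart}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[bookmarks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\tP}{\tilde P}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[A short proof of well-posedness for SQG fronts]{A short proof of low regularity well-posedness for the surface quasi-geostrophic front equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ai and Avadanei used paradifferential normal forms to prove local well-posedness for the surface quasi-geostrophic (SQG) front equation at Sobolev regularity $s>2$. We give a short, self-contained proof based on a Taylor expansion of the derivatives of the chord length. It uses no paraproducts or normal forms, allows large slopes, and includes the endpoint $s=2$.
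\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

In the surface quasi-geostrophic (SQG) model, a temperature $\Theta$ on $\R^2$ is transported according to
\[
\Theta_t+V\cdot\nabla\Theta=0,\qquad V=(-\Delta)^{-\frac12}\nabla^\perp\Theta .
\]
A front is a solution which takes one constant value above the graph of a function $\varphi(t,\cdot):\R\to\R$ and another below it. As shown by Hunter-Shu \cite{HS}, the graph moves by
\begin{equation}\label{SQG}
\D_t\varphi=N(\varphi):=2\log|D|\,\varphi_x+Q(\varphi,\varphi_x),\qquad \varphi(0)=\varphi_0 .
\end{equation}
Here, with $\Delta_hf(x)=f(x+h)-f(x)$, $\delta^hf=\Delta_hf/h$ and $\jb p=\sqrt{1+p^2}$,
\[
Q(\varphi,v)=\int F(\delta^h\varphi)\,\frac{\Delta_hv}{|h|}\,dh,\qquad F(p)=1-\frac1{\jb p}.
\]
The scale invariant Sobolev space for \eqref{SQG} is $\dot H^{3/2}$.

For patches, where the interface is a closed curve, Gancedo \cite{G} constructed $H^3$ solutions using a constant speed parametrization. In that framework, existence and uniqueness were obtained in $H^s$, $2<s<\frac52$, by Gancedo-Nguyen-Patel \cite{GNP}, and recently in $H^2$ by Chen-Sun \cite{CS}. These arguments require estimates for a nonlocal tangential velocity which maintains the parametrization.

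For fronts, Hunter-Shu-Zhang \cite{HSZ} developed the local and global theory for small, regular data. Ai-Avadanei proved local well-posedness for $s>\frac52$ in \cite{AA0}, and reached $s>2$ in \cite{AA} by finding a null structure. Their proof paralinearizes the equation, removes the errors by a normal form, and builds a modified energy. Higher derivatives then need a conjugation and a second normal form, and smooth solutions are taken from \cite{AA0}. The same scheme is applied to generalized SQG fronts in \cite{AAg}.

The purpose of this article is to prove the local theorem of \cite{AA} without this machinery. In the proof below,
\begin{itemize}
\item all the energy estimates come from one calculus lemma (Lemma~\ref{l:null}),
\item only integer numbers of derivatives are commuted with the equation, and
\item no earlier result on SQG fronts or patches is used.
\end{itemize}

\subsection{Main result}

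\begin{theorem}\label{t:lwp}
Let $s\ge2$ and $-\frac52<s_0<\frac32$. Given $R>0$, there is $T=T(R)>0$ such that \eqref{SQG} has exactly one solution $\varphi\in C([0,T];\dot H^{s_0}\cap\dot H^s)$ whenever $\|\varphi_0\|_{\dot H^{s_0}\cap\dot H^s}<R$. The map $\varphi_0\mapsto\varphi$ is continuous from this ball to $C([0,T];\dot H^{s_0}\cap\dot H^s)$.
\end{theorem}

\begin{remark}
For $s>2$ this is \cite[Theorem 1.1]{AA}, whose proof is written out there for small slopes. That statement has no lower bound on $s_0$, but one is needed: Proposition~\ref{p:sharp} shows that existence fails for $s_0\le-\frac52$. Thus we cover every case in which it holds. The small data global result \cite[Theorem 1.3]{AA} is a separate theorem, which we do not reprove.
\end{remark}

The idea is geometric. Two points of the front interact through the length of the chord joining them. If both slide along the front at unit speed, this length changes at the rate $\cos\alpha_2-\cos\alpha_1$, where $\alpha_1,\alpha_2$ are the angles between the chord and the two tangents. This rate vanishes to second order in the angles. As a result, the arclength derivative almost commutes with the flow, and the linearized flow almost preserves the $L^2$ norm of the normal displacement. We apply this to the arclength derivatives of the tangent angle.

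Several ingredients have precedents. The second order cancellation for chords is central to \cite{G,GNP,CS}; here we use it without reparametrizing. A related Taylor expansion appears in \cite[Lemma 3.1]{AA}, and our weight $\jb{\varphi_x}^{-1}$ is the symbol of the paraproduct in the modified energy of \cite{AA}, which goes back to \cite{HSZ}. For generalized SQG patches, Kiselev-Luo \cite{KL} use the tangent angle and curvature as unknowns, and Jeon-Zlato\v s \cite{JZ} work with the $L^2$ norm of the curvature and a mollified equation. The passage to rough data is a form of the frequency envelope, or nonlinear interpolation, argument of \cite{IT,ABITZ}. For uniqueness we use the classical error formula for Lipschitz semigroups, as in \cite[Chapter 2]{B}. We prove the versions that we need.

\subsection{Outline of the paper}

Section~\ref{s:notation} contains elementary estimates and a truncation of \eqref{SQG} which keeps its geometry. The null structure is identified in Section~\ref{s:null}. It gives the linearized estimate in Section~\ref{s:linear} and the higher order estimates in Section~\ref{s:higher}. In Section~\ref{s:lwp} we remove the truncation and prove Theorem~\ref{t:lwp}.

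\section{Notation and preliminary estimates}\label{s:notation}

Until Section~\ref{s:negative} we assume $0\le s_0<\frac32$. Set
\[
\|f\|_{X^s}=\big\||D|^{s_0}\jb D^{s-s_0}f\big\|_{L^2}.
\]
Then $X^s=\dot H^{s_0}\cap\dot H^s$ for $s\ge2$, while $X^0$ will measure differences of solutions. As usual, for $s_0\ge\frac12$ the elements of $X^s$ are functions modulo constants with $\widehat{f_x}\in L^1_{loc}$; note that $N(\varphi)$ depends only on $\varphi_x$. These spaces are complete, and $H^\infty=\bigcap_nH^n$ is dense in them. We write $f_{\le\lambda}$, $f_{>\lambda}$ for the sharp frequency cutoffs of $f$, and $\|\cdot\|_q$ for the $L^q_x$ norm. On the Fourier side one sees that
\begin{gather}
\|f\|_{X^0}\le\|f\|_2,\qquad\text{and}\qquad \|f\|_{X^0}\le\|f_x\|_{H^{-1}}\ \text{ if }s_0\ge1,\label{embed}\\
\|f_x\|_\infty\lesssim\|f\|_{X^{7/4}}\le\|f\|_{X^0}^{1/8}\|f\|_{X^2}^{7/8}.\label{slope}
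\end{gather}

\subsection{Difference quotients}

Fix $0<\beta<\min(1,\frac32-s_0)$.

\begin{lemma}
We have
\begin{gather}
\|\delta^hf\|_\infty\lesssim\jb h^{-\beta}\|f\|_{X^2},\qquad
\|\delta^hf_x\|_\infty\lesssim|h|^{-\frac12}\jb h^{-\frac12}\|f\|_{X^2},\label{dq}\\
\int\|\delta^hf\|_\infty^2\,dh\le8\|f_x\|_2^2 .\label{hardy}
\end{gather}
\end{lemma}

\begin{proof}
The symbol of $\delta^h$ is $O(\min(|\xi|,|h|^{-\beta}|\xi|^{1-\beta}))$, so the first bound follows from Cauchy-Schwarz. For the second, $|\Delta_hf_x|\le\min(|h|^{1/2}\|f_{xx}\|_2,2\|f_x\|_\infty)$. Finally, $\|\delta^hf\|_\infty$ is at most the average over $[0,|h|]$ of the decreasing rearrangement of $|f_x|$, so \eqref{hardy} follows from Hardy's inequality.
\end{proof}

For a bounded real function $b$ with $b(x+h,-h)=b(x,h)$, put
\[
I_bv=\int b(x,h)\frac{\Delta_hv}{|h|}\,dh,\qquad
[b]=\int\big(\jb h^{-1}\|b(\cdot,h)\|_\infty+\|b_x(\cdot,h)\|_\infty\big)\,dh .
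\]

\begin{lemma}\label{l:Ib}
We have $\|I_bv\|_{H^{-1}}\lesssim[b]\|v\|_2$ and $\|I_bw_x\|_{X^0}\lesssim[b]\|w\|_{X^2}$.
\end{lemma}

\begin{proof}
By truncation we may assume that $b$ is supported in a compact subset of $\{h\ne0\}$ in the variable $h$. Since $\|\delta^hv\|_2\lesssim\jb h^{-1}\|v\|_{H^1}$, we have $\|I_bv\|_2\lesssim[b]\|v\|_{H^1}$. As $I_b$ is symmetric, the first bound follows by duality. The second also follows if $s_0\le1$, for then $\|w_x\|_{H^1}\le\|w\|_{X^2}$. If $s_0>1$, use \eqref{embed} and
\[
\|\D_xI_bw_x\|_{H^{-1}}\le\|I_bw_{xx}\|_{H^{-1}}+\|I_{b_x}w_x\|_2\lesssim[b]\|w_{xx}\|_2 .\qedhere
\]
\end{proof}

\subsection{The truncated equation}

Fix a smooth nonincreasing function $\rho$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $0<\eps<\frac12$ let
\[
\chi(r)=\rho(\eps r)-\rho(r/\eps),\qquad k(r)=\chi(r)/r .
\]
Given $\varphi$, we write $y=x+h$, and denote the slope and the length of the chord over $[x,y]$ by
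\[
p=\delta^h\varphi(x),\qquad r=|h|\jb p .
\]
With $K(x,y)=k(r)$, define the symmetric operator
\begin{equation}\label{L}
L_\varphi v=mv-\int K(x,y)v(y)\,dy,\qquad m=\int K(x,y)\,dy-\int k(|h|)(1-\cos h)\,dh .
\end{equation}
The truncated equation is
\begin{equation}\label{trunc}
\D_t\varphi=N_\eps(\varphi):=L_\varphi\varphi_x .
\end{equation}
To compare it with \eqref{SQG}, write $L_\varphi=\ell_\eps(D)+Q_\eps(\varphi,\cdot)$, where $Q_\eps(\varphi,\cdot)=I_{F_\eps(h,p)}$ and
\[
\ell_\eps(\xi)=\int k(|h|)(\cos h-\cos h\xi)\,dh,\qquad
F_\eps(h,p)=\chi(|h|)-\frac{\chi(|h|\jb p)}{\jb p}.
\]
Since $\delta^hw\,\Delta_h\varphi_x=\delta^h\varphi_x\,\Delta_hw$, the linearization of $N_\eps$ is
\begin{equation}\label{lin}
N_\eps'(\varphi)w=\ell_\eps(D)w_x+I_{F_\eps}w_x+I_{\D_pF_\eps\,\delta^hw}\,\varphi_x=\D_xL_\varphi w .
\end{equation}

\begin{lemma}\label{l:N}
The following hold on the ball $\|\varphi\|_{X^2}\le M$.
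\begin{enumerate}
\item[a)] Uniformly in $\eps$,
\[
\|Q_\eps(\varphi,w)\|_{H^{-1}}\lesssim_M\|w\|_2,\qquad \|\D_xQ_\eps(\varphi,w)\|_{X^0}\lesssim_M\|w\|_{X^2}.
\]
\item[b)] The maps $N_\eps:X^2\to X^0$ are Lipschitz, uniformly in $\eps$, and converge uniformly to $N$ as $\eps\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $F_\eps$ is even in $p$ and vanishes at $p=0$, and its $p$-derivatives are bounded uniformly in $h$ and $\eps$. By \eqref{dq}, the integrand in $[F_\eps]$ is $\lesssim_M|h|^{-1/2}\jb h^{-1/2-\beta}$, which is integrable. The same holds for $[F]$, and for $[\D_pF_\eps\,\delta^hw]$ with an extra factor $\|w\|_{X^2}$. Now a) follows from Lemma~\ref{l:Ib} and \eqref{lin}. Moreover $[F-F_\eps]\to0$ uniformly on the ball, because $F=F_\eps$ when $2\eps\le|h|\le(\eps\jb p)^{-1}$.

For the linear part, $\ell_\eps(\pm1)=0$, and an integration by parts gives
\[
\xi\ell_\eps'(\xi)=2\int_0^\infty\rho'(h)\big(\cos(h\xi/\eps)-\cos(\eps h\xi)\big)\,dh .
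\]
This is bounded by $4$ and tends to $2$, locally uniformly in $\xi\ne0$. Hence $|\ell_\eps(\xi)|\le4|\log|\xi||$, and $\xi\jb\xi^{-2}(\ell_\eps(\xi)-2\log|\xi|)\to0$ uniformly. With \eqref{lin} and Lemma~\ref{l:Ib}, this proves b).
\end{proof}

For fixed $\eps$, equation \eqref{trunc} is solved in the same way as Burgers' equation.

\begin{lemma}\label{l:smooth}
For $\varphi_0\in H^\infty$, equation \eqref{trunc} has a unique local solution $S_\eps(t)\varphi_0$, smooth in time with values in $H^\infty$. It conserves $\|\varphi\|_2$ and continues as long as $\|\varphi_{xx}\|_2$ stays bounded. Solutions which are bounded in $H^2$ depend Lipschitz continuously in $L^2$ on their data, with a constant that may depend on $\eps$.
\end{lemma}

\begin{proof}
Let $k_1(h,z)=\int_0^zk(\sqrt{h^2+\tau^2})\,d\tau$. Integrating $\frac d{dh}k_1(h,\Delta_h\varphi)$ over $\R$ shows that
\begin{equation}\label{transport}
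N_\eps(\varphi)=m(\varphi)\varphi_x+m_1(\varphi),\qquad m_1(\varphi)=\int(\D_hk_1)(h,\Delta_h\varphi)\,dh .
\end{equation}
Both $m(\varphi)-m(0)$ and $m_1(\varphi)$ have the form $\int\Psi(h,\Delta_h\varphi)\,dh$, with $\Psi$ smooth, compactly supported in $h$, and $\Psi(h,0)=0$. So for bounded $\varphi$ they are Lipschitz in $L^2$, and their $H^n$ norms are $O(\|\varphi\|_{H^n})$ by Moser's inequality. Starting from $\varphi^0=\varphi_0$, solve
\[
\D_t\varphi^{j+1}=m(\varphi^j)\D_x\varphi^{j+1}+m_1(\varphi^j),\qquad\varphi^{j+1}(0)=\varphi_0 .
\]
The usual transport estimate gives $\frac d{dt}\|\varphi^{j+1}\|_{H^n}\le C(\|\varphi^j\|_{H^n}+\|\varphi^{j+1}\|_{H^n})$ for $n\ge2$, where $C$ depends on $\eps$, $n$ and the $H^2$ norms of the iterates. Consecutive differences obey the same estimate in $L^2$. Thus the iterates are bounded in every $H^n$ and converge in $L^2$, on an interval depending only on $\eps$ and $\|\varphi_0\|_{H^2}$. The $L^2$ estimate also gives uniqueness and the Lipschitz bound. Finally,
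\[
\int\varphi\,L_\varphi\varphi_x\,dx=\frac12\iint k(r)\,\Delta_h\varphi\,\D_x\Delta_h\varphi\,dx\,dh=0,
\]
since the last integrand is an $x$-derivative for each $h$.
\end{proof}

\section{The null structure}\label{s:null}

In Sections~\ref{s:null}--\ref{s:higher}, $\varphi$ is an $H^\infty$ solution of \eqref{trunc}, and all constants are independent of $\eps$. We set
\[
u=\varphi_x,\qquad\theta=\arctan u,\qquad a=\cos\theta=\jb u^{-1},
\]
so that $a\D_x$ is the arclength derivative. The control parameters are
\[
A=\|u\|_\infty,\qquad B^2=\int\|\delta^hu\|_\infty^2\,dh\le8\|u_x\|_2^2 .
\]
The linearized operator and its negative adjoint are
\[
P=\D_t-\D_xL_\varphi,\qquad\tP=\D_t-L_\varphi\D_x .
\]
They satisfy $P\D_x=\D_x\tP$ and $Pu=0$.

Let $U=(u(x),u(x+h),p)$ collect the slopes of the two tangents and of the chord. We write $W_l$ for any finite sum of terms
\[
\Phi(h,U)\,\D_x^{l_1}U_{\nu_1}\cdots\D_x^{l_j}U_{\nu_j},\qquad l_i\ge1,\quad l_1+\dots+l_j=l .
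\]
Here $\D_x$ is taken at fixed $h$, and $\Phi$ and all its $U$-derivatives are bounded for bounded $U$, uniformly in $h$ and $\eps$. Thus $W_0=\Phi(h,U)$ and $\D_xW_l=W_{l+1}$. We write $\zeta$ for either of the differences
\[
u(x)-p,\qquad u(x+h)-p,
\]
and $O_j$ for any finite sum of products of a $W_0$ with $j$ factors $\zeta$. For instance $\Delta_hu=O_1$.

\begin{lemma}\label{l:null}
For smooth $v$ we have
\begin{equation}\label{null1}
\tP(av)=aPv+\mathcal Rv,\qquad\mathcal Rv=\int\big(O_2\,v(x)+O_2\,v(x+h)\big)\frac{dh}{h^2}.
\end{equation}
The tangent angle satisfies
\begin{equation}\label{null2}
\tP\theta=\int O_3\,\frac{dh}{h^2}.
\end{equation}
\end{lemma}

\begin{proof}
Let $D_t=\D_t-m\D_x$, and let $K_x,K_y$ be the partial derivatives of $K(x,y)$. Differentiating \eqref{L} in $x$, or integrating by parts in $y$, we get
\[
Pv=D_tv+\int K_x\,\Delta_hv\,dh,\qquad\tP v=D_tv-\int K_y\,\Delta_hv\,dh .
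\]
The product rule gives
\begin{equation}\label{product}
\tP(av)-aPv=v\,\tP a-\int\big(a(x)K_x+a(y)K_y\big)\Delta_hv\,dh .
\end{equation}
For a smooth function $f$, the chain rule and $Pu=0$ give
\begin{equation}\label{chain}
\tP f(u)=-\int\big(K_x\,f'(u(x))\,\Delta_hu+K_y\,\Delta_hf(u)\big)\,dh .
\end{equation}

Let $g(q)=\jb q$ and $\omega=h|h|\,k'(r)=\sgn(h)\jb p^{-2}(r\chi'(r)-\chi(r))$. Then $\omega$ is a $W_0$, since each $(r\D_r)^j\chi$ is bounded uniformly in $\eps$. Differentiating the chord length, we find
\[
h^2K_x=-\omega\,\frac{1+p\,u(x)}{\jb p},\qquad h^2K_y=\omega\,\frac{1+p\,u(y)}{\jb p}.
\]
But $q\mapsto(1+pq)/\jb p$ is the tangent line to $g$ at $p$. So Taylor's formula with integral remainder yields
\begin{equation}\label{chord}
h^2K_x=-\omega\,g(u(x))+O_2,\qquad h^2K_y=\omega\,g(u(y))+O_2 .
\end{equation}
Since $a\,g(u)=1$, the kernel in \eqref{product} is $O_2/h^2$. Inserting \eqref{chord} in \eqref{chain} and expanding about $u(x)$, we obtain
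\[
\tP f(u)=-\int\Big(\omega\,\big(g'f'+\tfrac12gf''\big)(u(x))\,(\Delta_hu)^2+O_3\Big)\frac{dh}{h^2}.
\]
With $f=1/g$ this gives $\tP a=\int O_2\,h^{-2}dh$, which proves \eqref{null1}. With $f=\arctan$ we have $f'=g^{-2}$, hence $g'f'+\frac12gf''=0$, which proves \eqref{null2}.
\end{proof}

All these integrands contain the factor $\omega$, which vanishes for small and for large $|h|$. We may therefore differentiate under the integral sign. The resulting factors are estimated as follows.

\begin{lemma}\label{l:factors}
For $i\ge0$ and $l\ge1$,
\[
\int\|\D_x^i\zeta\|_\infty^2\,\frac{dh}{h^2}\le\int\|\delta^h\D_x^iu\|_\infty^2\,dh\lesssim\|\D_x^{i+1}u\|_2^2,
\qquad\sup_h\|W_l\|_2\lesssim_A\|\D_x^lu\|_2 .
\]
\end{lemma}

\begin{proof}
We have $p=\int_0^1u(x+\tau h)\,d\tau$. Hence $(p-u(x))/h=\int_0^1\tau\,\delta^{\tau h}u(x)\,d\tau$, and similarly at the other endpoint. The first claim follows from Minkowski's inequality and \eqref{hardy}. The same formula for $p$ gives $\|\D_x^jU_\nu\|_q\le\|\D_x^ju\|_q$. The second claim then follows from H\"older's inequality and the Gagliardo-Nirenberg inequality
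\begin{equation}\label{GN}
\|\D_x^ju\|_{ql/j}\lesssim\|u\|_\infty^{1-j/l}\|\D_x^lu\|_q^{j/l},\qquad1\le j\le l,\quad2\le q<\infty,
\end{equation}
with $q=2$.
\end{proof}

\section{Energy estimates for the linearized equation}\label{s:linear}

Define
\[
E(v)=\int a\,v^2\,dx\approx_A\|v\|_2^2 .
\]
Since $L_\varphi$ is symmetric, \eqref{null1} gives, for $v\in C^1_tH^\infty$,
\[
\frac d{dt}E(v)=\int\big(av\,Pv+v\,\tP(av)\big)\,dx=\int\big(2av\,Pv+v\,\mathcal Rv\big)\,dx .
\]
By Lemma~\ref{l:factors} with $i=0$, we have $\|\mathcal Rv\|_2\lesssim_AB^2\|v\|_2$. Therefore
\begin{equation}\label{energy}
\Big|\frac d{dt}E(v)\Big|\lesssim_AB^2\|v\|_2^2+\|Pv\|_2\|v\|_2 .
\end{equation}
Differences of data need not lie in $L^2$ when $s_0>0$, so we transfer this bound to $X^0$.

\begin{proposition}\label{p:linear}
Suppose $\|\varphi\|_{X^2}\le M$ on $[0,T]$, with $T\le1$. Then for $w\in C^1([0,T];H^\infty)$,
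\[
\sup_{[0,T]}\|w\|_{X^0}\lesssim_M\|w(0)\|_{X^0}+\int_0^T\|Pw\|_{X^0}\,dt .
\]
\end{proposition}

\begin{proof}
Let $v=w_{>1}$, $f=Pw$ and $\mathcal Q=\D_xQ_\eps(\varphi,\cdot)$. Then
\[
(\D_t-\ell_\eps(D)\D_x)w_{\le1}=(f+\mathcal Qw_{\le1}+\mathcal Qv)_{\le1},\qquad
Pv=(f+\mathcal Qw_{\le1})_{>1}-(\mathcal Qv)_{\le1}.
\]
By Lemma~\ref{l:N}a), $\|\mathcal Qw_{\le1}\|_{X^0}+\|(\mathcal Qv)_{\le1}\|_2\lesssim_M\|w\|_{X^0}$. So the two right hand sides are $\lesssim_M\|f\|_{X^0}+\|w\|_{X^0}$, in $X^0$ and in $L^2$ respectively. The operator $\ell_\eps(D)\D_x$ is skew-adjoint on $X^0$. The claim follows from \eqref{energy} and Gr\"onwall's inequality for $\|w_{\le1}\|_{X^0}^2+E(v)\approx_M\|w\|_{X^0}^2$.
\end{proof}

\section{Higher order energy estimates}\label{s:higher}

Let $\sigma$ denote arclength, so that $\D_\sigma=a\D_x$. For $n\ge1$ put
\[
v_1=\theta_x,\qquad v_{n+1}=\D_x(av_n),\qquad E_n=E(v_n)=\int(\D_\sigma^n\theta)^2\,d\sigma .
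\]
In particular, $E_1$ is the integral of the squared curvature.

\begin{proposition}\label{p:higher}
For every integer $n\ge1$ we have:
\begin{enumerate}
\item[a)] Norm equivalence: $E_n\approx_A\|\varphi\|_{\dot H^{n+1}}^2$.
\item[b)] Energy estimate: $\big|\frac d{dt}E_n\big|\lesssim_A\|\varphi_{xx}\|_2^2\,E_n$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Both $v_n(x)$ and $v_n(x+h)$ are of type $W_n$, so $\|v_n\|_2\lesssim_A\|\D_x^nu\|_2$. For the converse, expand $\D_x^nu=(\sec\theta\,\D_\sigma)^n\tan\theta$. Each term is a smooth function of $\theta$ times a product of $\sigma$-derivatives of $\theta$ of total order $n$. Since $|\theta|\le\arctan A$, it remains to apply \eqref{GN} to $\theta$ in the variable $\sigma$.

b) We claim that $Pv_n$ is a finite sum of terms
\begin{equation}\label{terms}
\int\D_x^i\zeta\;\D_x^j\zeta\;W_l\,\frac{dh}{h^2},\qquad i+j+l=n,\quad l\ge1 .
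\end{equation}
For $n=1$, this follows from $Pv_1=\D_x\tP\theta$ and \eqref{null2}, because one derivative of $O_3$ leaves at least two factors $\zeta$ untouched. Next, by \eqref{null1},
\[
Pv_{n+1}=\D_x\tP(av_n)=\D_x(aPv_n+\mathcal Rv_n),
\]
and $\mathcal Rv_n$ is a sum of terms \eqref{terms} with $l=n$. The claim follows by induction.

By Cauchy-Schwarz in $h$ and Lemma~\ref{l:factors}, the $L^2$ norm of \eqref{terms} is
\[
\lesssim_A\|\D_x^iu_x\|_2\,\|\D_x^ju_x\|_2\,\|\D_x^{l-1}u_x\|_2\le\|u_x\|_2^2\,\|\D_x^{n-1}u_x\|_2 .
\]
The last step is interpolation between $L^2$ and $\dot H^{n-1}$, as $i+j+(l-1)=n-1$. Now apply \eqref{energy} to $v_n$.
\end{proof}

\begin{remark}
Although we do not need it, \eqref{terms} also gives the balanced estimate $|\frac d{dt}E_n|\lesssim_AB^2E_n$. Since $B\lesssim\|u\|_{C^{1/2+}}$, this recovers the pointwise control norms of \cite{AA} at integer regularity. We use two standard facts \cite[Chapter 2]{BCD}: $\|\delta^hf\|_{L^2_hL^q_x}\approx\|f\|_{\dot B^{1/2}_{q,2}}$, and $\dot B^0_{q,2}\subset L^q$ for $2\le q<\infty$. For $0\le\tau\le1$, H\"older's inequality gives
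\[
\|u\|_{\dot B^{1/2+\tau(n-1/2)}_{2/\tau,\,2}}\lesssim B^{1-\tau}\|u\|_{\dot H^n}^\tau .
\]
Now estimate the three factors of \eqref{terms} as in Lemma~\ref{l:factors}, but in $L_x^{2/\tau}$, with $(n-\frac12)\tau$ equal to $i$, $j$ and $l-\frac12$ respectively. These three values of $\tau$ sum to $1$, so $\|Pv_n\|_2\lesssim_AB^2\|u\|_{\dot H^n}$.
\end{remark}

\section{Local well-posedness}\label{s:lwp}

\subsection{Uniform bounds}

\begin{proposition}\label{p:uniform}
For each $R>0$ there is $T(R)\in(0,1]$ with the following property. If $\varphi_0,\tilde\varphi_0\in H^\infty$ have $X^2$ norm at most $R$, then the corresponding solutions $\varphi,\tilde\varphi$ of \eqref{trunc} exist on $[0,T(R)]$. On this interval, uniformly in $\eps$,
\begin{enumerate}
\item[a)] $\|\varphi\|_{X^2}\lesssim_R1$, and $\|\varphi\|_{\dot H^n}\lesssim_{R,n}\|\varphi_0\|_{\dot H^n}$ for integers $n\ge2$;
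\item[b)] $\|\varphi-\tilde\varphi\|_{X^0}\lesssim_R\|\varphi_0-\tilde\varphi_0\|_{X^0}$;
\item[c)] $\|\varphi_{>\lambda}\|_{\dot H^s}\lesssim_{R,s}\|\min(1,|D|/\lambda)\varphi_0\|_{\dot H^s}$ for real $s\ge2$ and $\lambda\ge1$.
\end{enumerate}
\end{proposition}

\begin{proof}
a) Suppose that $\|\varphi\|_{X^2}\le M$ on $[0,t]$. By Lemma~\ref{l:N}b), $\|\varphi(t)-\varphi_0\|_{X^0}\lesssim_Mt$. If $t$ is small in terms of $M$, then \eqref{slope} and Proposition~\ref{p:higher}b) give
\[
\|\varphi(t)\|_{X^0}+A(t)\lesssim R+1,\qquad E_1(t)\le2E_1(0).
\]
Hence $\|\varphi(t)\|_{X^2}\le C(R)$, where $C(R)\ge R$ does not depend on $M$. Take $M=2C(R)$. A continuity argument and Lemma~\ref{l:smooth} give the lifespan and the first bound. The others follow from Proposition~\ref{p:higher} and Gr\"onwall's inequality.

b) Divide the segment from $\varphi_0$ to $\tilde\varphi_0$ into $J$ equal parts, and let $\psi$ and $\psi+w$ be the solutions starting from two consecutive points. Here $O(\cdot)$ may depend on $\eps,\varphi_0,\tilde\varphi_0$, but not on $J$ or the chosen points. By a) and Lemma~\ref{l:smooth}, both solutions are $O(1)$ in $H^3$, and $\|w\|_2=O(J^{-1})$. So $\|w\|_{H^1}=O(J^{-2/3})$. Let $P$ be the linearized operator at $\psi$. By \eqref{lin} and Taylor's formula in \eqref{transport},
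\[
\|Pw\|_2=\|N_\eps(\psi+w)-N_\eps(\psi)-N_\eps'(\psi)w\|_2=O(\|w\|_{H^1}^2)=O(J^{-4/3}).
\]
Proposition~\ref{p:linear} gives $\|w\|_{X^0}\le C(R)J^{-1}\|\varphi_0-\tilde\varphi_0\|_{X^0}+O(J^{-4/3})$. Sum over the $J$ parts and let $J\to\infty$.

c) Fix an integer $n\ge s+1$. For $\mu\ge1$, let $\varphi^\mu$ be the solution with data $(\varphi_0)_{\le\mu}$. By a) and b),
\[
\|\varphi_{>\mu}\|_2\lesssim\|\varphi-\varphi^\mu\|_{X^0}+\mu^{-n}\|\varphi^\mu\|_{\dot H^n}\lesssim_{R,n}\|\min(1,|D|/\mu)^n\varphi_0\|_2 .
\]
Square, multiply by $\mu^{2s}$, and sum over $\mu=\lambda,2\lambda,4\lambda,\dots$, using
\[
\sum_\mu\mu^{2s}\min(1,|\xi|/\mu)^{2n}\lesssim|\xi|^{2s}\min(1,|\xi|/\lambda)^2 .\qedhere
\]
\end{proof}

\subsection{Stability}

The next estimate gives both uniqueness and convergence as $\eps\to0$.

\begin{proposition}\label{p:stable}
If $\psi^1,\psi^2\in C([0,T];X^2)\cap C^1([0,T];X^0)$ are bounded by $M$ in $X^2$, then
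\[
\sup_{[0,T]}\|\psi^1-\psi^2\|_{X^0}\lesssim_{M,T}\|\psi^1(0)-\psi^2(0)\|_{X^0}+\sum_{i=1}^2\int_0^T\|\D_t\psi^i-N(\psi^i)\|_{X^0}\,dt .
\]
\end{proposition}

\begin{proof}
After subdividing the interval, we may assume $T\le T(M+1)$. By Lemma~\ref{l:N}b), it suffices to prove the estimate with $N_\eps$ in place of $N$, uniformly in $\eps$. By the same lemma, we may project to frequencies $\lambda^{-1}\le|\xi|\le\lambda$ and let $\lambda\to\infty$ afterwards. So we assume $\psi^i\in C^1([0,T];H^\infty)$.

Let $\psi$ be either curve. Fix $t\le T$, and put $\tau=t/J$ and $t_j=j\tau$. Then
\[
\psi(t)-S_\eps(t)\psi(0)=\sum_{j=1}^J\Big(S_\eps(t-t_j)\psi(t_j)-S_\eps(t-t_j)S_\eps(\tau)\psi(t_{j-1})\Big).
\]
For fixed $\eps$, the solutions starting on the curve $\psi$ are bounded in every $H^n$, and by \eqref{transport} so are their first two time derivatives. Thus, in $H^2$ and uniformly in $j$,
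\[
\psi(t_j)-S_\eps(\tau)\psi(t_{j-1})=\tau\big(\D_t\psi-N_\eps(\psi)\big)(t_{j-1})+o(\tau).
\]
In particular $\|S_\eps(\tau)\psi(t_{j-1})\|_{X^2}\le M+1$ for large $J$. Apply Proposition~\ref{p:uniform}b) to each term of the sum and let $J\to\infty$, to get
\[
\|\psi(t)-S_\eps(t)\psi(0)\|_{X^0}\lesssim_M\int_0^T\|\D_t\psi-N_\eps(\psi)\|_{X^0}\,dt' .
\]
One more application of Proposition~\ref{p:uniform}b), to the data $\psi^1(0)$ and $\psi^2(0)$, finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:lwp} for $s_0\ge0$]
Since $N:X^2\to X^0$ is continuous, any solution of \eqref{SQG} in $C_tX^2$ belongs to $C^1_tX^0$. Uniqueness follows from Proposition~\ref{p:stable}.

For existence, let $\varphi_0\in X^s$ with $\|\varphi_0\|_{X^2}<R$. Take any $\eps_j\to0$ and any $\varphi_0^j\in H^\infty$ converging to $\varphi_0$ in $X^s$. For large $j$, the functions $\varphi^j(t)=S_{\eps_j}(t)\varphi_0^j$ are defined on $[0,T(R)]$ and uniformly bounded in $X^2$. By Lemma~\ref{l:N}b), $\D_t\varphi^j-N(\varphi^j)\to0$ in $C_tX^0$. So $\varphi^j$ is Cauchy in $C_tX^0$, by Proposition~\ref{p:stable}. As the data converge in $X^s$, Proposition~\ref{p:uniform}c) shows that $\|\varphi^j_{>\lambda}\|_{C_tX^s}\to0$ as $\lambda\to\infty$, uniformly in $j$. Hence $\varphi^j$ converges in $C_tX^s$, and its limit $\varphi$ solves \eqref{SQG}.

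For continuity, let $\psi^j$ be solutions of \eqref{SQG} with $\psi^j(0)\to\varphi_0$ in $X^s$. By the previous paragraph, we can choose $\varphi^j_0\in H^\infty$ and $\eps_j<1/j$ so that $\varphi^j(t)=S_{\eps_j}(t)\varphi^j_0$ satisfies $\|\varphi^j-\psi^j\|_{C_tX^s}<1/j$. Then $\varphi_0^j\to\varphi_0$ in $X^s$, so the same paragraph gives $\varphi^j\to\varphi$. Therefore $\psi^j\to\varphi$ in $C_tX^s$.
\end{proof}

\subsection{Negative indices}\label{s:negative}

If $s_0<0$, then $\dot H^{s_0}\cap\dot H^s\subset H^s$. The case $s_0=0$ thus provides a unique solution in $C_tH^s$, depending continuously on the data, and only the frequencies $|\xi|\le1$ remain to be examined.

Let $G(p)=\int_0^pF=\frac16p^3+O(p^5)$. For $\varphi\in H^2$ we have $Q(\varphi,\varphi_x)=\D_x\int\sgn(h)\,G(\delta^h\varphi)\,dh$. Symmetrizing under $(x,h)\mapsto(x+h,-h)$, we see that its Fourier transform is $\xi^2\Gamma(\varphi,\xi)$, where
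\[
\Gamma(\varphi,\xi)=-\frac12\iint|h|\,G(\delta^h\varphi)\int_0^1e^{-i\xi(x+\tau h)}\,d\tau\,dx\,dh .
\]
Since $|G'(p)|\le p^2$ and $\|\delta^h\varphi\|_3\lesssim\jb h^{-1}\|\varphi\|_{H^2}$, the map $\varphi\mapsto\Gamma(\varphi,\cdot)$ is locally Lipschitz from $H^2$ to the bounded continuous functions. Duhamel's formula reads
\begin{equation}\label{duhamel}
\hat\varphi(t,\xi)=e^{2it\xi\log|\xi|}\hat\varphi_0(\xi)+\xi^2\int_0^te^{2i(t-t')\xi\log|\xi|}\,\Gamma(\varphi(t'),\xi)\,dt' .
\end{equation}
For $s_0>-\frac52$ we have $|\xi|^{s_0+2}\in L^2(-1,1)$. So $\varphi_{\le1}$ belongs to $C_t\dot H^{s_0}$ and depends continuously on the data. This completes the proof of Theorem~\ref{t:lwp}.

The same formula shows that the lower bound on $s_0$ cannot be removed.

\begin{proposition}\label{p:sharp}
There is a real $\varphi_0$ with $\hat\varphi_0\in C_c^\infty(\R\setminus\{0\})$ for which \eqref{SQG} has no solution in $C([0,T];\dot H^{s_0}\cap\dot H^2)$, for any $s_0\le-\frac52$ and $T>0$.
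\end{proposition}

\begin{proof}
The cubic part of $\Gamma(\varphi,0)$ is $-\frac1{12}\iint(\Delta_h\varphi)^3\frac{dx\,dh}{h|h|}$. On the plane $\xi_1+\xi_2+\xi_3=0$ we have $\prod_j(e^{ih\xi_j}-1)=2i\sum_j\sin h\xi_j$. So the symmetric symbol of this cubic form is a nonzero multiple of
\[
\int_0^\infty\sum_j\sin(h\xi_j)\,\frac{dh}{h^2}=-\sum_j\xi_j\log|\xi_j|,
\]
which equals $2\log2$ at $(1,1,-2)$. Thus $\Gamma(\cdot,0)$ does not vanish identically on $H^2$. By density, $\Gamma(\varphi_0,0)\ne0$ for some $\varphi_0$ as in the statement. For small $t>0$, \eqref{duhamel} shows that the unique $H^2$ solution satisfies
\[
\lim_{\xi\to0}\xi^{-2}\hat\varphi(t,\xi)=\int_0^t\Gamma(\varphi(t'),0)\,dt'\ne0 .
\]
Hence $\varphi(t)\notin\dot H^{s_0}$ for $s_0\le-\frac52$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AA0} A. Ai and O.-N. Avadanei, \emph{Well-posedness for the surface quasi-geostrophic front equation}, arXiv:2212.00117.

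\bibitem{AA} A. Ai and O.-N. Avadanei, \emph{Low regularity solutions for the surface quasi-geostrophic front equation}, arXiv:2310.20143.

\bibitem{AAg} A. Ai and O.-N. Avadanei, \emph{Low regularity well-posedness for the generalized surface quasigeostrophic front equation}, Pure Appl. Anal. \textbf{8} (2026), 271--329.

\bibitem{ABITZ} T. Alazard, N. Burq, M. Ifrim, D. Tataru and C. Zuily, \emph{Nonlinear interpolation and the flow map for quasilinear equations}, arXiv:2410.06909.

\bibitem{BCD} H. Bahouri, J.-Y. Chemin and R. Danchin, \emph{Fourier analysis and nonlinear partial differential equations}, Springer, 2011.

\bibitem{B} A. Bressan, \emph{Hyperbolic systems of conservation laws: the one-dimensional Cauchy problem}, Oxford University Press, 2000.

\bibitem{CS} S. Chen and Y. Sun, \emph{On SQG patches with $H^2$ regularity}, arXiv:2611.31923.

\bibitem{G} F. Gancedo, \emph{Existence for the $\alpha$-patch model and the QG sharp front in Sobolev spaces}, Adv. Math. \textbf{217} (2008).

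\bibitem{GNP} F. Gancedo, H. Q. Nguyen and N. Patel, \emph{Well-posedness for SQG sharp fronts with unbounded curvature}, Math. Models Methods Appl. Sci. \textbf{32} (2022); arXiv:2105.10982.

\bibitem{HS} J. K. Hunter and J. Shu, \emph{Regularized and approximate equations for sharp fronts in the surface quasi-geostrophic equation and its generalizations}, arXiv:1709.03194.

\bibitem{HSZ} J. K. Hunter, J. Shu and Q. Zhang, \emph{Global solutions of a surface quasigeostrophic front equation}, Pure Appl. Anal. \textbf{3} (2021), 403--472.

\bibitem{IT} M. Ifrim and D. Tataru, \emph{Local well-posedness for quasi-linear problems: a primer}, Bull. Amer. Math. Soc. \textbf{60} (2023).

\bibitem{JZ} J. Jeon and A. Zlato\v s, \emph{Well-posedness and finite time singularity for touching g-SQG patches on the plane}, arXiv:2509.01687.

\bibitem{KL} A. Kiselev and X. Luo, \emph{The $\alpha$-SQG patch problem is illposed in $C^{2,\beta}$ and $W^{2,p}$}, arXiv:2306.04193.

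\end{thebibliography}

\end{document}
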